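\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Distributivity is undecidable modulo groups]{Distributivity of varieties of semigroups and monoids is undecidable, even modulo groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finitely based variety of semigroups, or of monoids, has a distributive subvariety lattice. This remains true for completely regular varieties whose groups form one fixed distributive variety, generated by a group of order~54. Moreover, there are continuum many distributive varieties with these groups whose pairwise joins are not distributive. Thus Shevrin's problem of 1979 and its monoid version have no effective solution, even modulo groups.
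\end{abstract}

\subjclass[2020]{20M07, 08B15, 03D35}

\maketitle

\section{Background and overview}

We write $\mathfrak L(\mathbf V)$ for the lattice of subvarieties of a variety $\mathbf V$, and call $\mathbf V$ \textit{distributive} when this lattice obeys the distributive law.

A description of the distributive varieties of semigroups was asked for by Shevrin in 1979~\cite[Problem~2.60a]{Sverdlovsk}. Already for groups this looks hopeless: Kozhevnikov~\cite{Kozhevnikov} found continuum many periodic group varieties with exactly three subvarieties. The accepted goal has therefore been a description \textit{modulo groups}, in which the distributive group varieties are treated as known. The same goal for monoids is Problem~6.9 of the survey~\cite{GLV}.

The partial answers obtained so far are positive. Volkov's work of the early 1990s covers the aperiodic semigroup varieties and much more, but not the completely regular ones; see~\cite[Section~11]{SVV}. By results of Rasin~\cite{Rasin}, a variety of orthodox completely regular semigroups is distributive exactly when its groups form a distributive variety. Gusev classified the distributive varieties of aperiodic monoids, first with central idempotents~\cite{Gusev1}, then with commuting idempotents~\cite{Gusev2}, and finally in general~\cite{Gusev3}. Each of his three theorems gives a countable list of varieties whose subvarieties are precisely the distributive ones.

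We show that no answer of this kind exists in general, and that the difficulty does not come from the lattice of group varieties. We fix a group variety with a finite distributive lattice of subvarieties and consider completely regular varieties having exactly these groups. Their subvariety lattices are modular~\cite{Pastijn}. Nevertheless, their distributivity is undecidable, and the distributive ones are not covered by any countable list.

The closest earlier construction known to us is due to Ka\v{d}ourek~\cite{Kadourek}, who found continuum many varieties of completely simple semigroups with metabelian subgroups. Our reduction to normal subgroups is a form of Pol\'ak's theorem~\cite{Polak}. We also use derivatives in the style of Fox~\cite{Fox}, gain graphs~\cite{Zaslavsky}, and the periodic domino problem~\cite{GK}.

Section~\ref{S:main} states the results and Section~\ref{S:prelim} collects preliminaries. Section~\ref{S:reduction} reduces distributivity to a question on normal subgroups. In Section~\ref{S:identities}, a set of tiles is converted into identities. Section~\ref{S:nondis} builds a non-distributive variety from a periodic tiling, and Section~\ref{S:dis} gives a sufficient condition for distributivity. The proofs are completed in Section~\ref{S:proof}.

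\section{The main results}
\label{S:main}

Let $\mathbb F_3[\varepsilon]$ be the ring of nine elements with $\varepsilon^2=0$. Let $E$ be the group of its invertible affine maps $x\mapsto ax+b$. This group has order $54$ and exponent $6$. Let $\mathbf H$ be the variety generated by $E$. By the Oates--Powell theorem~\cite{OP}, $\mathbf H$ is finitely based and has finitely many subvarieties. The \textit{group part} of a variety is the class of groups in it.

\begin{theorem}
\label{T:undecidable}
There is an algorithm that transforms each finite set $T$ of Wang tiles into a finite set $\Sigma_T$ of semigroup identities with the following properties. If $\mathbf V$ is the semigroup variety or the monoid variety defined by $\Sigma_T$, then
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ is locally finite and completely regular, and its group part is $\mathbf H$;
\item[\textup{(ii)}] $\mathbf V$ is distributive if and only if $T$ admits no doubly periodic tiling of the plane.
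\end{itemize}
Consequently, distributivity is undecidable for finitely based varieties of completely regular semigroups \textup[monoids\textup] with group part $\mathbf H$.
\end{theorem}

\begin{theorem}
\label{T:continuum}
There are continuum many distributive varieties of completely regular semigroups \textup[monoids\textup] with group part $\mathbf H$ such that the join of any two of them is not distributive.
\end{theorem}

In particular, $\mathbf H$ itself is distributive. The words ``description modulo groups'' have no agreed formal meaning, so we spell out what is excluded.

\begin{corollary}
Consider only completely regular varieties of semigroups \textup[monoids\textup] with group part $\mathbf H$.
\begin{itemize}
\item[\textup{(i)}] There is no recursively enumerable list of finite identity systems such that a variety is distributive exactly when it satisfies a system from the list.
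\item[\textup{(ii)}] There is no countable list of distributive varieties such that every distributive variety is contained in a member of the list.
\end{itemize}
\end{corollary}

\begin{proof}
The consequences of $\Sigma_T$ can be enumerated. So a list as in (i) would enumerate the tile sets without a doubly periodic tiling, contrary to Section~\ref{SS:tilings}. For (ii), note that a distributive variety contains at most one of the varieties in Theorem~\ref{T:continuum}.
\end{proof}

We do not know whether $\mathbf H$ can be replaced by a variety of abelian groups.

\section{Preliminaries}
\label{S:prelim}

\subsection{Completely regular semigroups}
\label{SS:cr}

From now on, all varieties satisfy $x^7\approx x$ and, unless stated otherwise, are semigroup varieties. Their members are completely regular, and $x^6$ is the identity element of the subgroup containing $x$. They are locally finite, by the theorem of Green and Rees~\cite{GR} and the finiteness of finitely generated groups of exponent six~\cite{Hall}. We use the basic structure theory from~\cite{Howie}.

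Sending a monoid variety to the semigroup variety it generates is a lattice embedding~\cite[Proposition~2.1]{GLV}. Hence:
\begin{equation}
\label{E:mon}
\text{a monoid variety contained in a distributive semigroup variety is distributive.}
\end{equation}

A \textit{based semigroup} $(S,e)$ is a finite semigroup with a chosen idempotent $e$ in its minimal ideal $K$. The $\mathscr R$-classes and $\mathscr L$-classes of $K$ are called \textit{rows} and \textit{columns}. Put $G:=eSe$, a maximal subgroup of $K$. For $a,c\in S^1$, put
\[
\widehat a:=eae,\qquad p(a,c):=(ea)^6(ce)^6\in G.
\]
The element $p(a,c)$ depends only on the column of $ea$ and the row of $ce$. In Rees coordinates normalized at $e$, one sees that $a=(ae)^6\,\widehat a\,(ea)^6$ for $a\in K$. Therefore
\begin{equation}
\label{E:hat}
\widehat{ac}=\widehat a\,p(a,c)\,\widehat c,\qquad \widehat{aec}=\widehat a\,\widehat c\qquad(a,c\in S^1).
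\end{equation}

For any idempotent $e$ of a finite semigroup $S$, put $S_e:=\{s\in S\mid (ese)^6=e\}$. Then $(S_e,e)$ is a based semigroup. Under any evaluation, the word $(zx_1\cdots x_rz)^6$ becomes an idempotent $e$ such that the values of all $x_i$ lie in $S_e$. Conversely, if these values lie in $S_e$ and $z$ takes the value $e$, then the word takes the value $e$. So the requirement that an equation in $e,x_1,\dots,x_r$ holds in every $(S_e,e)$ is expressed by a single identity.

\subsection{Groups in $\mathbf H$}

The derived subgroup of $E$ consists of the translations. Squares in $E$ have linear part in $1+\mathbb F_3\varepsilon$. It follows that every finite $G\in\mathbf H$ has an elementary abelian derived $3$-subgroup $G'$ and satisfies
\[
[[x,y],z^2,t^2]\approx1,\qquad [x^2,y^2,z^2]\approx1.
\]
We regard $G'$ as an additive $G$-module. Cubes act on it as commuting involutions, so
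\[
G'=\bigoplus_{\chi\in\Hom(G,\mathbb F_2)}D_\chi,\qquad\text{where $g^3$ acts on $D_\chi$ as $(-1)^{\chi(g)}$.}
\]
Write the action of $g^4$ as $1+\nu(g)$. The first law gives $\nu(g)\nu(h)=0$, and so $\nu(gh)=\nu(g)+\nu(h)$. Thus $g$ acts on $D_\chi$ as $(-1)^{\chi(g)}(1+\nu(g))$. For $G=E$, the only nonzero component belongs to the character $\sgn$, which records whether the linear part is $1$ or $-1$ modulo $\varepsilon$.

An element $a$ of a lattice is \textit{neutral} if $x\mapsto(x\wedge a,x\vee a)$ is a lattice embedding. In a modular lattice, it suffices that $x\mapsto x\wedge a$ preserves joins~\cite[Section~III.2]{Gratzer}. Let $G^n$ denote the subgroup generated by the $n$th powers.

\begin{lemma}
\label{L:layers}
For a finite $G\in\mathbf H$, the maps
\[
N\mapsto NG^2/G^2,\qquad N\mapsto NG^3/G^3,\qquad N\mapsto N\cap D_\chi\quad(\chi\ne0)
\]
are homomorphisms of the lattice of normal subgroups of $G$ that separate its elements.
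\end{lemma}

\begin{proof}
Let $D$ be the sum of the $D_\chi$ with $\chi\ne0$. Then $D\le G^2\cap G^3$. Since $G$ acts unipotently on $G'/D$, the group $G/D$ is nilpotent, and so $G/D\cong G/G^2\times G/G^3$.

The chief factors below $D$ are non-central and those above $D$ are central. Hence the length of the module $N\cap D$ is the number $\lambda(N)$ of non-central chief factors below $N$. From $\lambda(NN')+\lambda(N\cap N')=\lambda(N)+\lambda(N')$ we obtain $NN'\cap D=(N\cap D)(N'\cap D)$. So $D$ is neutral. Finally, subgroups of $G/D$ split along its Sylow subgroups, and submodules of $D$ split along the $D_\chi$.
\end{proof}

\subsection{Tilings}
\label{SS:tilings}

Gurevich and Koryakov~\cite{GK} proved that it is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling. The sets that do admit one are recursively enumerable, so those that do not are not.

An \textit{array} is a map $\mathbb Z^2\to\mathbb F_2$. Its \textit{$m$-windows} are the $m\times m$ matrices cut from consecutive rows and columns.

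\begin{lemma}
\label{L:tiles}
From $T$ one can compute $m\ge2$ and a set $\mathcal A$ of $m\times m$ matrices over $\mathbb F_2$, closed under reversing the order of rows and under reversing the order of columns, such that:
\begin{itemize}
\item[\textup{(i)}] if a doubly periodic array has all $m$-windows in $\mathcal A$, then $T$ has a doubly periodic tiling;
\item[\textup{(ii)}] if $T$ has a doubly periodic tiling, then some doubly periodic array $\zeta$ has all $m$-windows in $\mathcal A$ and is not a translate of the array $\zeta(-i,-j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the tiles $1,\dots,r$. Put $d:=r+4$ and $m:=3d$. Encode the tile $t$ by the $d\times d$ block with ones exactly at $(0,0)$, $(1,0)$, $(0,1)$ and $(t+2,0)$. Let $\mathcal A$ consist of the $m$-windows of the encodings of all correctly tiled $4\times4$ squares, and of their reflections as in the statement.

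Call a $2\times2$ square with three ones a \textit{marker}. In an encoding, markers occur exactly at the origins of the blocks. Any one marker determines which reflection has been applied and how the plane is cut into blocks.

In (i), two windows that differ by a unit shift share a marker. So the reflection and the cutting are the same everywhere. Any two adjacent blocks lie in one window, and hence encode matching tiles. The resulting tiling is doubly periodic. For (ii), encode a doubly periodic tiling, and note that a half-turn changes the orientation of the markers.
\end{proof}

For a function $q$ of two integer variables with values in $\mathbb F_2$, put
\[
\nabla q(i,j):=q(i,j)+q(i+1,j)+q(i,j+1)+q(i+1,j+1).
\]

\subsection{Gain graphs}

Let $\Bbbk:=\mathbb F_4=\{0,1,\omega,\omega^2\}$ and $\Tr x:=x+x^2$. A matrix $P$ over $\Bbbk$ defines a bipartite graph, in which a row $a$ is adjacent to a column $c$ when $P(a,c)\ne0$. The \textit{gain} of a closed walk $c_0,a_0,c_1,\dots,a_{n-1},c_n=c_0$ is $\prod_iP(a_i,c_i)P(a_i,c_{i+1})^{-1}$. The walk is \textit{balanced} if its gain is $1$, and $P$ is \textit{balanced} if all closed walks are. Using a spanning forest, one sees that a balanced matrix satisfies
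\begin{equation}
\label{E:balanced}
P(a,c)\in\{0,\omega^{\alpha(a)+\beta(c)}\}
\end{equation}
for suitable functions $\alpha,\beta$ with values in $\{0,1,2\}$. A shortest unbalanced closed walk is a cycle without chords.

By an \textit{induced path} [\textit{induced cycle}] we mean a sequence [cyclic sequence] of at least four [six] vertices in which two terms are adjacent exactly when they are consecutive. Different terms then have different sets of neighbours.

\section{Reduction to normal subgroups}
\label{S:reduction}

Let $\mathbf V$ contain the variety $\mathbf{SL}$ of semilattices. Let $F_n$ be its free semigroup on $x_1,\dots,x_n$. The minimal ideal $K_n$ consists of the values of the words containing all $n$ letters. Choose an idempotent $e\in K_n$ and put $G_n:=eF_ne$. For $\mathbf U\subseteq\mathbf V$, let $N_{\mathbf U}$ be the normal subgroup of all $g\in G_n$ such that $\mathbf U$ satisfies $g\approx e$.

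The next statement can be deduced from~\cite{Polak}. We give a direct proof.

\begin{proposition}
\label{P:reduction}
The subgroups $N_{\mathbf U}$ form a sublattice of the lattice of normal subgroups of $G_n$. If it is distributive for every $n$, then $\mathbf V$ is distributive.
\end{proposition}

\begin{proof}
The map sending $\mathbf U$ to its fully invariant congruence $\rho_{\mathbf U}$ on $F_n$ is a dual lattice homomorphism. Restriction of congruences to the image of an idempotent unary polynomial preserves intersections. It also preserves joins, as one sees by applying the polynomial to a connecting chain. The polynomial $eae$ now gives the first claim.

Since $\mathbf{SL}$ is neutral in the lattice of semigroup varieties~\cite{Volkov}, it suffices to consider the interval $[\mathbf{SL},\mathbf V]$. For $\mathbf U$ in this interval, $K_n$ is a union of $\rho_{\mathbf U}$-classes. So restriction to $K_n$ maps the interval dually homomorphically onto a lattice $\mathcal C_n$ of congruences on $K_n$. These maps separate the varieties of the interval. We prove by induction that each $\mathcal C_n$ is distributive. For $n=1$, we have $K_1=G_1$.

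Let $n>1$. A congruence on $K_n$ is determined by its restrictions to the images of the idempotent polynomials $(ae)^6$, $eae$ and $(ea)^6$. The middle restrictions form a distributive lattice by hypothesis. By symmetry, it remains to treat the first ones. These are the relations $r_{\mathbf U}$ that identify two rows when they become $\mathscr R$-related modulo $\rho_{\mathbf U}$. Let $L_2$ be the two-element left zero semigroup.

\smallskip
\textbf{Case 1:} $L_2^1\notin\mathbf U$. Take words $xu$ and $xv$ containing all letters. Put $f:=(xux^6)^6$ and $f':=(xvx^6f)^6$. These are $\mathscr L$-related idempotents in the rows of $xu$ and $xv$, and $x^6$ acts as an identity on both. They must coincide modulo $\rho_{\mathbf U}$, since otherwise $L_2^1\in\mathbf U$. So $r_{\mathbf U}$ is the relation ``same first letter'' if $L_2\in\mathbf U$. If $L_2\notin\mathbf U$, it is the universal relation.

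\smallskip
\textbf{Case 2:} $L_2^1\in\mathbf U$. Now $\mathscr R$-related words have the same order of first occurrences of letters. Hence $r_{\mathbf U}$ lies below the relations of Case~1. It also respects the partition of the rows according to the last letter to appear. By the symmetry between the letters, it is determined by its restriction to the rows of the elements $ux_n$, $u\in K_{n-1}$.

Pull this restriction back to $K_{n-1}$. The result relates $u$ and $v$ when $uz\mathrel{\mathscr R}vz$ holds in $\mathbf U$ for a new letter $z$. This says that $u\approx v$ holds in the variety $\mathbf U'$ generated by the actions of the members of $\mathbf U$ on their sets of $\mathscr R$-classes. Since $\mathbf{SL}\subseteq\mathbf U'\subseteq\mathbf U$, the pullback belongs to $\mathcal C_{n-1}$.

\smallskip
Pulling back equivalences along a surjection is a lattice embedding. So the relations of Case~2 form a lattice that embeds in $\mathcal C_{n-1}$. The relations of Case~1 only add a chain on top of it.
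\end{proof}

\section{Identities defining the varieties}
\label{S:identities}

\subsection{The variety $\mathbf W$}

Let $\mathbf W$ be defined by $x^7\approx x$ and the following requirements.
\begin{itemize}
\item[(W1)] All subgroups lie in $\mathbf H$.
\item[(W2)] In each $(S_e,e)$, the elements $p(a,c)$ generate an elementary abelian $2$-group $C$.
\item[(W3)] The left action on $\mathscr R$-classes satisfies $x^4\approx x$, $xyx^3\approx xy$ and $xyxy\approx xyyx$. The right action on $\mathscr L$-classes satisfies the dual identities.
\end{itemize}
By Section~\ref{SS:cr}, (W1) and (W2) amount to finitely many identities. So does (W3), because $uz\mathrel{\mathscr R}vz$ is expressed by $(uz)^6vz\approx vz$ when $u$ and $v$ contain the same letters.

Let $(S,e)$ be based, with $S\in\mathbf W$. We write $\nu(s)$ for $\nu(\widehat s)$. By~\eqref{E:hat} and (W2), $\nu(st)=\nu(s)+\nu(t)$.

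\subsection{Null elements}

Let $\varphi\colon G\to(\Bbbk,+)$ be a homomorphism. Put $\varphi(s):=\varphi(\widehat s)$ for $s\in S^1$, and extend $\varphi$ linearly to the algebra $\Bbbk S^1$. Let $\Delta$ be the augmentation ideal, spanned by the elements $s-1$. Call $r\in\Bbbk S^1$ \textit{null} if $\varphi(\xi r\eta)=0$ for all $\xi,\eta\in\Delta$. The null elements form an ideal. An element $s\in S$ is null exactly when
\begin{equation}
\label{E:null}
\varphi(asc)=\varphi(as)+\varphi(sc)-\varphi(s)\qquad(a,c\in S^1).
\end{equation}
By~\eqref{E:hat}, $e$ is null.

Let $\Theta(\varphi)$ be the set of unital algebra homomorphisms $\Bbbk S^1\to\Bbbk$ that vanish on the null elements. Call $s\in S$ \textit{scalar} if $\theta(s)=1$ for all $\theta\in\Theta(\varphi)$.

\begin{lemma}
\label{L:null}
The quotient of $\Bbbk S^1$ by the null ideal is $\Bbbk^{\Theta(\varphi)}$. If $r_\theta\in\Bbbk S^1$ are lifts of its primitive idempotents, then the following hold.
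\begin{itemize}
\item[\textup{(i)}] $\varphi(\xi r\eta)=\sum_\theta\theta(r)\varphi(\xi r_\theta\eta)$ for $\xi,\eta\in\Delta$. For each $\theta\in\Theta(\varphi)$, there are $\xi,\eta\in\Delta$ with $\varphi(\xi r\eta)=\theta(r)$ for all $r$.
\item[\textup{(ii)}] For $\xi\in\Delta$, the function $f(s):=\varphi(\xi r_\theta(s-1))$ satisfies $f(st)=f(s)+\theta(s)f(t)$, and $f(s)=0$ whenever $\theta(s)=1$. The dual statement also holds.
\item[\textup{(iii)}] If $s$ is scalar, then $\varphi(asc)=\varphi(ac)+\varphi(s)$ for all $a,c\in S^1$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{E:hat}, $\varphi(ac)=\varphi(a)+\varphi(c)+\varphi(p(a,c))$. So for $\xi,\eta\in\Delta$, the value $\varphi(\xi\eta)$ depends only on the linear combination of columns given by $e\xi$ and the linear combination of rows given by $\eta e$. Hence the image of $S$ in the quotient algebra satisfies all the identities in (W3).

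The identity $xyx^3\approx xy$ and its dual make the idempotents of this image central. Then $(xy)^3=(yx)^3$, and multiplying $xyxy=xyyx$ on the left by $(xy)^2$ gives $xy=yx$. So the quotient algebra is commutative and generated by roots of $x^4-x$. It is therefore a power of $\Bbbk$.

(i) The formula is immediate. Since $r_\theta$ is not null, $\varphi(\xi_0r_\theta\eta)=1$ for some $\xi_0,\eta\in\Delta$. Take $\xi:=\xi_0r_\theta$.

(ii) The first claim follows from $st-1=(s-1)+s(t-1)$. By (W3), $f(s^4)=f(s)$. If $\theta(s)=1$, then $f(s^4)=4f(s)=0$.

(iii) By (i) and (ii), $\varphi(\xi(s-1))=\varphi((s-1)\eta)=0$ for $\xi,\eta\in\Delta$. Also $s-1$ is null. Expanding $a=(a-1)+1$ and $c=(c-1)+1$ gives $\varphi(a(s-1)c)=\varphi(s-1)=\varphi(s)$.
\end{proof}

\subsection{Conditions expressed by identities}

A \textit{condition} $\Gamma(x_1,\dots,x_r)$ is a Boolean combination of formulas $\chi(w)=0$, where the $w$ are words in $x_1,\dots,x_r$. It is interpreted in a triple $(S,e,\chi)$, where $(S,e)$ is based and $\chi\in\Hom(G,\mathbb F_2)$. Any equation between $\Bbbk$-linear combinations of values $\chi(w)$ and constants is a condition.

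\begin{lemma}
\label{L:conditions}
Given a condition $\Gamma$ and a word $h$ in its variables, one can compute finite sets of identities $\Sigma(\Gamma)$ and $\Sigma(\Gamma,h)$ such that, for finite $S\in\mathbf W$:
\begin{itemize}
\item[\textup{(i)}] $S$ satisfies $\Sigma(\Gamma)$ if and only if $D_\chi=0$ whenever $\Gamma$ has a solution in a triple $(S_e,e,\chi)$;
\item[\textup{(ii)}] $S$ satisfies $\Sigma(\Gamma,h)$ if and only if $\nu(h)D_\chi=0$ at every solution of $\Gamma$ in every such triple.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_k$ be the words in $\Gamma$. Take a vector $(b_1,\dots,b_k)\in\mathbb F_2^k$ of values of the $\chi(w_j)$ that makes $\Gamma$ true. With new variables $s,t$, put
\[
n_0:=[\widehat s,\widehat t\,],\qquad n_j:=n_{j-1}\,\widehat w_j^{\,3}\,n_{j-1}^{\kappa_j}\,\widehat w_j^{\,3},
\]
where $\kappa_j=1$ if $b_j=0$ and $\kappa_j=5$ otherwise. The $j$th step multiplies the $\chi$-component by $1+(-1)^{b_j+\chi(w_j)}$. So the $\chi$-component of $n_k$ equals that of $n_0$ up to sign if $\chi(w_j)=b_j$ for all $j$, and is zero otherwise. The $\chi$-components of commutators generate $D_\chi$.

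Thus (i) is expressed by the equations $n_k=e$, and (ii) by the equations $\widehat h^{\,4}n_k=n_k\widehat h^{\,4}$, one for each vector. These are identities by Section~\ref{SS:cr}.
\end{proof}

Fix a triple $(S,e,\chi)$. As $\chi$ takes values in $\mathbb F_2$, the set $\Theta(\chi)$ is closed under squaring the values on $S$. A \textit{conjugate pair} is a subset $\{\theta,\theta^2\}$ of $\Theta(\chi)$ with $\theta\ne\theta^2$. For $g\in S$, define two $S\times S$ matrices:
\[
P_g(a,c):=\sum_{j=1}^3\omega^{-j}\chi(ag^{4j}c),\qquad Q_g(a,c):=\sum_{j=1}^3\chi(ag^{4j}c).
\]
Let $m$ and $\mathcal A$ be obtained from $T$ by Lemma~\ref{L:tiles}. Consider the following properties.
\begin{itemize}
\item[(A1)] For each $s\in S$, either $s$ or $s^3-1$ is null.
\item[(A2)] There are at most two conjugate pairs.
\item[(A3)] No $P_g$ has an unbalanced closed walk of length at most $2m+2$.
\item[(A4)] Let $a_0,\dots,a_m$ be the rows, in order, of an induced path of $P_g$ with $2m+1$ vertices. Let $c_0,\dots,c_m$ be the columns, in order, of another such path. Put $q(i,j):=Q_g(a_i,c_j)$. Then $(\nabla q(i,j))_{0\le i,j<m}\in\mathcal A$.
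\end{itemize}

For each of these properties, one can compute a condition that has a solution exactly when the property fails. This is clear for (A3) and (A4). For (A1), note that $r$ is not null exactly when $\chi((a-1)r(c-1))\ne0$ for some $a,c\in S$.

For (A2), nine elements of $S$ suffice to distinguish the six members of three conjugate pairs. So (A2) fails exactly when there are $s_1,\dots,s_9\in S$ and $v_1,v_2,v_3\in\Bbbk^9$ such that the six vectors $v_i$, $v_i^2$ (squared coordinatewise) are distinct and none of the three elements
\[
\prod_{j=1}^9\bigl(1-(s_j-v_{ij})^3\bigr),\qquad i=1,2,3,
\]
is null.

Let $\Sigma_T$ consist of a finite basis of $\mathbf W$ and the sets $\Sigma(\Gamma)$ for these four conditions. Lemma~\ref{L:conditions} gives:

\begin{corollary}
\label{C:Sigma}
A finite $S\in\mathbf W$ satisfies $\Sigma_T$ if and only if \textup{(A1)--(A4)} hold in every triple $(S_e,e,\chi)$ with $D_\chi\ne0$.\qed
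\end{corollary}

\section{Certain varieties with a non-distributive subvariety lattice}
\label{S:nondis}

\subsection{The monoids $M_\ell$}

Suppose that $T$ has a doubly periodic tiling, and take $\zeta$ from Lemma~\ref{L:tiles}(ii). Let $q$ be the array with $\nabla q=\zeta$ that vanishes on both coordinate axes. Twice a common horizontal and vertical period of $\zeta$ is such a period of $q$. Fix a period $\rho>m+1$ of $q$ in both directions, and two distinct positive multiples $n_1,n_2$ of $\rho$.

For $s=1,2$ and $i,j\in\mathbb Z/n_s$, put
\[
B_s(i,j):=\begin{cases}\omega&\text{if }i=j=0,\\ 1&\text{if }i=j\ne0\text{ or }j=i+1,\\ 0&\text{otherwise.}\end{cases}
\]
The graph of $B_s$ is a cycle of length $2n_s$, the \textit{$s$th base cycle}. Its gain in the direction of increasing indices is $\omega$.

Let $Z\cong\mathbb Z/3\times\mathbb Z/3$ be the group with generators $\gamma_1,\gamma_2$. Write its elements as $\gamma=\gamma_1^{\mu_1(\gamma)}\gamma_2^{\mu_2(\gamma)}$. It acts on
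\[
\Omega:=\{(s,i,\alpha)\mid s\in\{1,2\},\ i\in\mathbb Z/n_s,\ \alpha\in\mathbb Z/3\}
\]
by $\gamma(s,i,\alpha):=(s,i,\alpha+\mu_s(\gamma))$. Define $\pi\colon\Omega\times\Omega\to\mathbb F_2$ by
\[
\pi\bigl((s,i,\alpha),(s',j,\beta)\bigr):=\begin{cases}q(i,j)+\Tr\bigl(\omega^{\alpha+\beta}B_s(i,j)\bigr)&\text{if }s=s',\\ q(i,j)&\text{if }s\ne s'.\end{cases}
\]
Then $\pi(\gamma\lambda,\iota)=\pi(\lambda,\gamma\iota)$.

Let $\tau,\upsilon\in E$ be multiplication by $-1$ and by $1+\varepsilon$. For a homomorphism $\ell\colon Z\to\mathbb F_3$, let $M_\ell$ be the union of the group $Z$ and the set $K:=\Omega\times E\times\Omega$, with
\begin{gather*}
(\iota,h,\lambda)(\iota',h',\lambda'):=(\iota,h\tau^{\pi(\lambda,\iota')}h',\lambda'),\\
\gamma(\iota,h,\lambda):=(\gamma\iota,\upsilon^{\ell(\gamma)}h,\lambda),\qquad
(\iota,h,\lambda)\gamma:=(\iota,h\upsilon^{\ell(\gamma)},\gamma\lambda).
\end{gather*}
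This multiplication is associative, by the invariance of $\pi$ and because $\tau\upsilon=\upsilon\tau$. So $M_\ell$ is a monoid with group of units $Z$ and minimal ideal $K$.

\begin{lemma}
\label{L:models}
The monoid $M_\ell$ satisfies $\Sigma_T$.
\end{lemma}

\begin{proof}
Clearly $x^7\approx x$ and (W1) hold. The idempotents of $K$ lie in the subsemigroup $\Omega\times\{1,\tau\}\times\Omega$, which gives (W2). On $\mathscr R$-classes, $Z$ acts by commuting permutations of order dividing $3$, and $K$ acts by constant maps. Such maps satisfy the identities in (W3), and the same applies to $\mathscr L$-classes.

A component $D_\chi$ can be nonzero only if $e\in K$ and $\chi$ is the character $\sgn$ of $G\cong E$. Fix such a triple. If $ea$ has column $\lambda=(s,i,\alpha)$ and $ce$ has row $\iota=(s',j,\beta)$, then
\begin{equation}
\label{E:model}
\chi(a\gamma c)=f(a)+f'(c)+\pi(\gamma\lambda,\iota)\qquad(\gamma\in Z)
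\end{equation}
for some functions $f,f'$. The elements of $K$ are null and $\gamma^3$ is the identity of $M_\ell$, so (A1) holds.

By Lemma~\ref{L:null}(i) and~\eqref{E:model}, the restriction of any $\theta\in\Theta(\chi)$ to $Z$ is a linear combination of the characters $1$, $\omega^{\pm\mu_1}$, $\omega^{\pm\mu_2}$. It is therefore one of them, and (A2) holds.

For $g\in K$, the value $\chi(ag^{4j}c)$ does not depend on $j$, so $P_g=0$. For $g\in Z$, formula~\eqref{E:model} gives
\begin{equation}
\label{E:modelP}
P_g(a,c)=\begin{cases}\bigl(\omega^{\alpha+\beta}B_s(i,j)\bigr)^{\mu_s(g)}&\text{if }s=s'\text{ and }\mu_s(g)\in\{1,2\},\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and
\begin{equation}
\label{E:modelQ}
Q_g(a,c)=f(a)+f'(c)+q(i,j)\qquad\text{if }\mu_s(g)\ne0.
\end{equation}
Send $a$ to $(s,i)$ and $c$ to $(s',j)$. This maps the non-isolated vertices of the graph of $P_g$ to the base cycles with $\mu_s(g)\ne0$, preserving adjacency and non-adjacency. Consequently:
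\begin{itemize}
\item[($\ast$)] a closed walk that winds $k$ times around the $s$th base cycle has gain $\omega^{k\mu_s(g)}$; an induced path is mapped injectively; and an induced cycle is mapped bijectively onto a base cycle.
\end{itemize}
As $n_s>m+1$, property (A3) follows. In (A4), the indices of the $a_i$ are consecutive, in increasing or decreasing order, and so are those of the $c_j$. By~\eqref{E:modelQ}, the matrix in question is an $m$-window of $\zeta$, up to reflections. So it lies in $\mathcal A$.
\end{proof}

\subsection{Failure of the distributive law}

Put $M_1:=M_{\mu_1}$, $M_2:=M_{\mu_2}$ and $M_3:=M_{-\mu_1-\mu_2}$.

\begin{proposition}
\label{P:nondis}
A semigroup or monoid variety containing $M_1$ and $M_2$ is not distributive.
\end{proposition}

\begin{proof}
Let $\mathbf X_i$ be the variety generated by $M_i$. All the $M_\ell$ have the same underlying set. Evaluate a word at fixed elements of this set. If they all lie in $Z$, the value does not depend on $\ell$. Otherwise it is $(\iota,h,\lambda)$, where $\iota$ and $\lambda$ do not depend on $\ell$.

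Since $\varepsilon^2=0$, both coefficients of the affine map $h$ are affine functions of $\ell$. The three homomorphisms $\mu_1$, $\mu_2$, $-\mu_1-\mu_2$ sum to zero, so in characteristic $3$ the three values of each coefficient sum to zero. Therefore every identity of both $M_1$ and $M_2$ holds in $M_3$. That is, $\mathbf X_3\subseteq\mathbf X_1\vee\mathbf X_2$.

Let $\Gamma$ be the following condition on variables $x_1,x_2,a_{s,i},c_{s,i}$: for $s=1,2$ and all $i,j\in\mathbb Z/n_s$,
\[
P_{x_s}(a_{s,i},c_{s,j})=B_s(i,j),\qquad \nabla q_s(i,j)=\zeta(i,j),\qquad P_{x_{3-s}}(a_{s,0},c_{s,0})=0,
\]
where $q_s(i,j):=Q_{x_s}(a_{s,i},c_{s,j})$. In the triple $(M_\ell,e,\sgn)$ with $e\in K$, it has a solution. Indeed, take $x_s=\gamma_s$, take $a_{s,i}\in K$ in the column $(s,i,0)$, and take $c_{s,i}\in K$ in the row $(s,i,0)$.

We claim that every solution has $x_s=\gamma_s$. The first equation gives an induced cycle of length $2n_s$ and gain $\omega$. So $x_s\in Z$, and by ($\ast$) and $n_1\ne n_2$, this cycle is mapped onto the $s$th base cycle. If the direction were reversed, the second equation and~\eqref{E:modelQ} would make $\zeta$ a translate of $\zeta(-i,-j)$. So the direction is preserved, and comparing gains yields $\mu_s(x_s)=1$. The third equation and~\eqref{E:modelP} yield $\mu_s(x_{3-s})=0$. The claim follows.

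On the translation group $E'$, the operator $\nu(\gamma)$ is multiplication by $\ell(\gamma)\varepsilon$. Thus $M_\ell$ satisfies $\Sigma(\Gamma,h)$ if and only if $\ell(h(\gamma_1,\gamma_2))=0$. So $\mathbf X_1$ satisfies $\Sigma(\Gamma,x_2)$, $\mathbf X_2$ satisfies $\Sigma(\Gamma,x_1)$, and $\mathbf X_3$ satisfies $\Sigma(\Gamma,x_1x_2^2)$ but not $\Sigma(\Gamma,x_1)$.

Since $\nu(x_1)=\nu(x_1x_2^2)+\nu(x_2)$, the variety $\mathbf X_1\wedge\mathbf X_3$ satisfies $\Sigma(\Gamma,x_1)$. Hence
\[
(\mathbf X_1\wedge\mathbf X_3)\vee(\mathbf X_2\wedge\mathbf X_3)\ne\mathbf X_3=(\mathbf X_1\vee\mathbf X_2)\wedge\mathbf X_3.\qedhere
\]
\end{proof}

\section{A sufficient condition for distributivity}
\label{S:dis}

Throughout this section, $\mathbf{SL}\subseteq\mathbf V\subseteq\mathbf W$, and $F$ is the free semigroup of $\mathbf V$ on a finite alphabet $X$. It is based at $e$, and $G=eFe$. We identify words with their values in $F^1$ and fix a word $\mathbf e$ with value $e$. The letter $\mathbf U$ denotes a subvariety of $\mathbf V$. We treat the three kinds of maps in Lemma~\ref{L:layers} in turn.

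\subsection{The quotients $G/G^3$ and $G/G^2$}

\begin{lemma}
\label{L:three}
The images of the subgroups $N_{\mathbf U}$ in $G/G^3$ form a chain.
\end{lemma}

\begin{proof}
By (W2), $C\le G^3$. So by~\eqref{E:hat}, the map $w\mapsto\widehat wG^3$ is a homomorphism of $F$ onto $G/G^3$. As $F$ is free, the image of $N_{\mathbf U}$ is the verbal subgroup defined by the identities of $\mathbf U$. The group $G/G^3$ has exponent dividing $3$ and class at most $2$. Its only verbal subgroups are the trivial one, the derived subgroup and the whole group.
\end{proof}

\begin{lemma}
\label{L:two}
The images of the subgroups $N_{\mathbf U}$ in $G/G^2$ form a chain.
\end{lemma}

\begin{proof}
Let $\Phi_{\mathbf U}$ be the set of homomorphisms $G\to\Bbbk$ that vanish on $N_{\mathbf U}$. We must show that these sets form a chain. If $\mathbf U$ does not contain the two-element group, then $\Phi_{\mathbf U}=0$. So assume that it does.

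Say that a function on words \textit{respects} $\mathbf U$ if it takes equal values on the two sides of every identity of $\mathbf U$ over $X$. The numbers $|w|_x$ of occurrences of the letters, taken modulo $2$, respect $\mathbf U$. A homomorphism lies in $\Phi_{\mathbf U}$ exactly when it respects $\mathbf U$. For a monoid homomorphism $\theta\colon X^*\to(\Bbbk,\cdot)$ and letters $x,x'$, put
\[
\psi_{\theta,x,x'}(w):=\sum_{w=sxux't}\theta(u).
\]
Call $\theta$ \textit{good} if $\psi_{\theta,y,y'}$ respects $\mathbf U$ for all letters $y,y'$ with $\theta(y)=\theta(y')=0$.

\smallskip
\textbf{1. If $\varphi\in\Phi_{\mathbf U}$, $\theta\in\Theta(\varphi)$ and $\theta'(X^+)\subseteq\theta(X^+)$, then $\theta'$ is good.}
Choose $\xi=\sum\xi_aa$ and $\eta=\sum\eta_cc$ in $\Delta$ with $\varphi(\xi r\eta)=\theta(r)$, where $a,c$ are words. Let $\theta'(y)=\theta'(y')=0$.

Define substitutions $\sigma_{a,c}$ as follows. A letter $x$ with $\theta'(x)\ne0$ goes to a fixed non-empty word on which $\theta$ takes the value $\theta'(x)$. Any other letter goes to $\mathbf e$, preceded by $c$ if the letter is $y'$ and followed by $a$ if the letter is $y$.

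By~\eqref{E:hat}, $\varphi(\sigma_{a,c}(w))$ is the sum of the values of $\varphi$ on the segments into which these copies of $\mathbf e$ cut the word. Since $\sum\xi_a=\sum\eta_c=0$, only segments involving both $a$ and $c$ survive in the following sum, and we get
\[
\sum_{a,c}\xi_a\eta_c\,\varphi(\sigma_{a,c}(w))=\psi_{\theta',y,y'}(w).
\]
The left side respects $\mathbf U$.

\smallskip
\textbf{2. If all members of $\Theta(\varphi)$ are good, then $\varphi\in\Phi_{\mathbf U}$.}
Since $\varphi(\mathbf ew\mathbf e)=\varphi(w)$, we need only consider words that begin and end with $\mathbf e$. Telescoping and Lemma~\ref{L:null}(i) give
\begin{align*}
\varphi(w)&=\sum_x|w|_x\varphi(x)+\sum_{w=sxux't}\varphi\bigl((x-1)u(x'-1)\bigr)\\
&=\sum_x|w|_x\varphi(x)+\sum_{\theta\in\Theta(\varphi)}\sum_{x,x'}b_\theta(x,x')\,\psi_{\theta,x,x'}(w),
\end{align*}
where $b_\theta(x,x'):=\varphi((x-1)r_\theta(x'-1))$.

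Let $Y_\theta\subseteq\Bbbk^X$ be spanned by the vector $v:=(\theta(x)-1)_{x\in X}$ and the unit vectors of the letters on which $\theta$ vanishes. We show that every row of $b_\theta$ lies in $Y_\theta$. A row is the restriction to $X$ of a function $f$ as in Lemma~\ref{L:null}(ii). This suffices if $\theta$ takes only the values $0$ and $1$.

Otherwise, choose a letter $g$ with $\theta(g)\notin\{0,1\}$. The function $\theta-1$ also has both properties in Lemma~\ref{L:null}(ii). Subtracting a multiple of it from $f$, we may assume $f(g)=0$. If $\theta(x)\ne0$, then $\theta(xg^j)=1$ for some $j$, and $f(x)=f(xg^j)=0$. This proves the claim on rows. The columns are treated dually, so $b_\theta\in Y_\theta\otimes Y_\theta$.

Tensors of two unit vectors contribute functions $\psi_{\theta,y,y'}$, which respect $\mathbf U$. For tensors with second factor $v$, note that
\[
\sum_{x'}(\theta(x')-1)\psi_{\theta,x,x'}(w)=\sum_{w=sxt}(\theta(t)-1).
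\]
As $\theta(\mathbf e)=0$ and $w$ ends with $\mathbf e$, this differs from $|w|_x$ by a constant. Tensors with first factor $v$ are dual. Hence $\varphi$ respects $\mathbf U$.

\smallskip
For $\theta\in\Theta(\varphi)$, the set $\theta(X^+)$ is $\{0\}$, $\{0,1\}$ or $\Bbbk$. Let $I_{\mathbf U}$ be the union of these sets over all $\varphi\in\Phi_{\mathbf U}$ and $\theta\in\Theta(\varphi)$. By Steps~1 and~2,
\[
\Phi_{\mathbf U}=\{\varphi\mid\theta(X^+)\subseteq I_{\mathbf U}\text{ for all }\theta\in\Theta(\varphi)\}.
\]
The sets $I_{\mathbf U}$ form a chain, and so do the sets $\Phi_{\mathbf U}$.
\end{proof}

\subsection{Characters with two conjugate pairs}
\label{SS:pairs}

Let $(F,e,\chi)$ satisfy (A1) and (A2). Let $Y$ be the set of null letters and put $A:=X\setminus Y$. By (A1), each $\theta\in\Theta(\chi)$ vanishes exactly on the null elements. So the non-null elements of $F$ are the words in $A^+$. As $e$ is null, $Y\ne\varnothing$.

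Write $s\equiv t$ if $\chi(asc)=\chi(atc)$ for all $a,c\in F^1$. This is a congruence on $F^1$. By Lemma~\ref{L:null}(iii) and~\eqref{E:null},
\begin{equation}
\label{E:equiv}
s^2\equiv1\ \text{ if $s$ is scalar},\qquad yvyvy\equiv y\ \text{ if $y$ is null and $v\in F^1$}.
\end{equation}

Suppose that there are two conjugate pairs, represented by $\theta_1$ and $\theta_2$. Then $(\theta_1,\theta_2)$ maps $A^+$ onto $(\Bbbk^\times)^2$. Choose fourth powers $g_1,g_2\in A^+$ with $\theta_i(g_i)=\omega$ and $\theta_i(g_{3-i})=1$. We call $g_1,g_2$ the \textit{basic elements} of $\chi$.

\begin{lemma}
\label{L:fourier}
Modulo $\equiv$, the monoid $A^*$ is an abelian group in which $g_1^3\equiv g_2^3\equiv1$. Each of its elements has the form $zg_1^ig_2^j$ with $z$ scalar. For some function $f$ and all $a,c\in F$,
\begin{equation}
\label{E:fourier}
\chi(ag_1^ig_2^jc)=f(a,c)+\Tr\bigl(\omega^iP_{g_1}(a,c)\bigr)+\Tr\bigl(\omega^jP_{g_2}(a,c)\bigr).
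\end{equation}
\end{lemma}

\begin{proof}
Cubes in $A^+$ are scalar, so sixth powers are equivalent to $1$. Hence we get a group, and $g_i^3\equiv1$. By Lemma~\ref{L:null}(iii), the scalar elements form a central subgroup of order at most $2$. The quotient is $(\Bbbk^\times)^2$, of order $9$, so the group is abelian.

Expand the left side of~\eqref{E:fourier} in the characters $\vartheta$ of the group generated by $g_1,g_2$. The coefficient of $\vartheta$ is $\chi(ar c)$, where $r:=\sum_{i,j=0}^2\vartheta(g_1^ig_2^j)^{-1}g_1^ig_2^j$. Modulo $\equiv$, the element $r$ is idempotent. For $\vartheta\ne1$, we have $r\in\Delta$ and $\chi(arc)=\chi((ar)r(rc))$. This vanishes if $r$ is null, that is, unless $\vartheta$ is the restriction of $\theta_1$, $\theta_1^2$, $\theta_2$ or $\theta_2^2$. Conjugate characters have conjugate coefficients. Setting $j=0$ or $i=0$ identifies these coefficients as stated.
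\end{proof}

\subsection{The components $D_\chi$}

\begin{lemma}
\label{L:twisted}
Let $\chi\ne0$ satisfy \textup{(A1)} and \textup{(A2)}. If there are two conjugate pairs, assume that for some $i\in\{1,2\}$ either $P_{g_i}$ is balanced or $\nu(g_i)D_\chi=0$. Then the submodules $D_{\mathbf U}:=N_{\mathbf U}\cap D_\chi$ form a distributive lattice.
\end{lemma}

\begin{proof}
Put $D:=D_\chi$. The $D_{\mathbf U}$ form a modular lattice by Lemma~\ref{L:layers} and Proposition~\ref{P:reduction}. So it suffices to show that no three of them are pairwise incomparable.

\smallskip
\textbf{1. A derivation.}
Choose an involution $t\in G$ with $\chi(t)=1$, taking $t\in C$ if $\chi(C)\ne0$. For $g\in G$, let $\delta(g)$ be the $\chi$-component of $tgt^{-1}g^{-1}$. Then
\[
\delta(gh)=\delta(g)+g\cdot\delta(h),\qquad \delta(n)=n\ \ (n\in D),\qquad \delta(N_{\mathbf U})\subseteq D_{\mathbf U}.
\]
Moreover, $\delta(C)=0$. If $t\in C$, this holds because $C$ is abelian. Otherwise each $p\in C$ acts trivially on $D$, and $2\delta(p)=\delta(p^2)=0$.

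Put $\delta(s):=\delta(\widehat s)$ for $s\in F$. If $\mathbf U$ satisfies $w\approx w'$, then $\delta(w)-\delta(w')\in D_{\mathbf U}$. By~\eqref{E:hat},
\begin{equation}
\label{E:delta}
\delta(uv)=\delta(u)+(-1)^{\chi(uv)+\chi(v)}(1+\nu(u))\,\delta(v).
\end{equation}
If $x\in A$, then $\chi(uxv)+\chi(xv)\ne\chi(ux)+\chi(x)$ for some $u,v$. Expanding $\delta(u\cdot xv)=\delta(ux\cdot v)$ by~\eqref{E:delta} gives $2(1+\nu(u))\delta(x)=0$. So $\delta$ vanishes on $A$, and hence on $A^+$.

\smallskip
\textbf{2. Derivatives.}
Let $L:=\mathbb F_3^X$, and let $\overline w\in L$ count the letters of $w$ modulo $3$. The local ring $R:=\mathbb F_3\oplus L$ with $L^2=0$ acts on $D$, with $\overline w$ acting as $\nu(w)$. Its submodules are the $G$-submodules. A substitution $\sigma\colon X\to X^+$ induces an endomorphism $\overline\sigma$ of $R$.

Fix $y_0\in Y$. For $y\in Y$ and a word $w$, put
\[
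\partial_yw:=\sum_{w=uyv}(-1)^{\chi(y_0uy)}(1+\overline u)\in R.
\]
Let $J$ be the ideal of $R$ generated by the elements $\partial_yw-\partial_yw'$, where $y\in Y$ and $w\approx w'$ is an identity of $\mathbf U$ over $X$.

Call $\sigma$ \textit{admissible} if $\sigma(A)\subseteq A^+$, all words $\sigma(y)$ with $y\in Y$ are null, and, for any $y,y'\in Y$, the sum $\chi(\sigma(ywy'))+\chi(ywy')$ does not depend on $w\in X^*$. The identity substitution is admissible. Admissibility is preserved if the images of letters are replaced by $\equiv$-equivalent words, provided that $A$ is still sent into $A^+$. We claim that
\begin{equation}
\label{E:ideal}
D_{\mathbf U}=JD,\qquad\text{and}\qquad\overline\sigma(J)D\subseteq D_{\mathbf U}\ \text{ for all admissible }\sigma.
\end{equation}

For admissible $\sigma$, repeated use of~\eqref{E:delta} gives
\begin{equation}
\label{E:fox}
\delta(\sigma(y_0w))=\delta(\sigma(y_0))+\bigl(1+\nu(\sigma(y_0))\bigr)\sum_{y\in Y}\pm\,\overline\sigma(\partial_yw)\,\delta(\sigma(y)),
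\end{equation}
with signs that do not depend on $w$. So for an identity $w\approx w'$ of $\mathbf U$,
\begin{equation}
\label{E:relation}
\sum_{y\in Y}\pm\,\overline\sigma(\partial_yw-\partial_yw')\,\delta(\sigma(y))\in D_{\mathbf U}.
\end{equation}

Fix $y\in Y$ and $n\in D$, and put $s:=\sigma(y)$. Take a word $v$ whose value is the element $\widehat s^{\,-1}n$ of $G$. By~\eqref{E:hat} and~\eqref{E:null},
\[
\chi(asvsc)=\chi(as)+\chi(s)+\chi(sc)=\chi(asc),
\]
so $svs\equiv s$. Also $\widehat{svs}=n\widehat s$, whence $\nu(svs)=\nu(s)$ and $\delta(svs)=\delta(s)+n$. Replacing $\sigma(y)$ by $svs$ therefore changes~\eqref{E:relation} only by adding $n$ to $\delta(\sigma(y))$. Subtracting, we get $\overline\sigma(\partial_yw-\partial_yw')n\in D_{\mathbf U}$. This proves the second part of~\eqref{E:ideal}, and in particular $JD\subseteq D_{\mathbf U}$.

Conversely, let $n\in D_{\mathbf U}$ be the value of a word $w$. Then $w\approx\mathbf e$ holds in $\mathbf U$. By~\eqref{E:fox} for the identity substitution, $\widehat y_0\cdot n=\delta(y_0w)-\delta(y_0\mathbf e)\in JD$. So $n\in JD$, and~\eqref{E:ideal} is proved.

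\smallskip
\textbf{3. The possible submodules.}
Let $L_A\subseteq L$ be spanned by the letters in $A$. Let $L_0\subseteq L_A$ consist of $0$ and the vectors $\overline s$ with $s\in A^+$ scalar. The dimension of $L_A/L_0$ is the number of conjugate pairs. If $J=0$ or $J=R$, then $D_{\mathbf U}=0$ or $D_{\mathbf U}=D$. Otherwise $J$ is a nonzero subspace of $L$.

Suppose that some $r\in J$ has a nonzero coefficient at $y\in Y$. By~\eqref{E:equiv}, the substitutions $y\mapsto yvyvy$, fixing the other letters, are admissible. As $v$ varies, the images of $r$ run over all of $L$. So $D_{\mathbf U}=LD$ by~\eqref{E:ideal}.

Suppose instead that $J\subseteq L_A$. Some $r\in J$ has a nonzero coefficient at a letter $x\in A$. The substitutions $x\mapsto xs^2$, with $s\in A^+$ scalar, are admissible. The images of $r$ run over $r+L_0$. So
\[
D_{\mathbf U}=J'D,\qquad\text{where }J':=J+L_0\text{ lies between $L_0$ and $L_A$.}
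\]

Thus two of the submodules can be incomparable only if there are two conjugate pairs and both come from lines $J'/L_0$ in the plane $L_A/L_0$. This plane has the basis $\overline g_1,\overline g_2$. By symmetry, let $i=1$ in the hypothesis. If $\nu(g_1)D=0$, we may add $\overline g_1$ to $J'$, and then the submodules form a chain.

\smallskip
\textbf{4. The balanced case.}
Let $P_{g_1}$ be balanced, with $\alpha,\beta$ as in~\eqref{E:balanced}. Define
\[
\sigma(x):=xg_1^k\quad\text{if $x\in A$ and $\theta_1(x)=\omega^k$},\qquad
\sigma(y):=g_1^{\beta(y)}y\,g_1^{\alpha(y)}\quad\text{if }y\in Y,
\]
where $k\in\{0,1,2\}$. Let $y,y'\in Y$ and $u\in A^*$. By Lemma~\ref{L:fourier}, $u\equiv zg_1^kg_2^j$ with $z$ scalar, and then $\sigma(u)\equiv zg_1^{2k}g_2^j$. Put $l:=\alpha(y)+\beta(y')$. Since $P_{g_1}(y,y')$ is $0$ or $\omega^l$, and $\Tr x^2=\Tr x$, we have
\[
\Tr\bigl(\omega^{2k+l}P_{g_1}(y,y')\bigr)=\Tr\bigl(\omega^kP_{g_1}(y,y')\bigr).
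\]
By~\eqref{E:fourier} and Lemma~\ref{L:null}(iii),
\[
\chi\bigl(y\,g_1^{\alpha(y)}\sigma(u)\,g_1^{\beta(y')}y'\bigr)=\chi(yuy').
\]
Cutting a word at its null letters by~\eqref{E:null}, we conclude that $\sigma$ is admissible.

The map $\overline\sigma$ preserves $L_A$ and $L_0$. On the plane $L_A/L_0$, it negates $\overline g_1$ and fixes $\overline g_2$. By~\eqref{E:ideal}, we may replace $J'$ by $J'+\overline\sigma(J')$. Then $J'/L_0$ is invariant under this reflection. Only two lines are invariant, so no three of the $D_{\mathbf U}$ are pairwise incomparable.
\end{proof}

Proposition~\ref{P:reduction} and Lemmas~\ref{L:layers}, \ref{L:three}, \ref{L:two} and~\ref{L:twisted} give the following.

\begin{corollary}
\label{C:dis}
Let $\mathbf V$ contain $\mathbf{SL}$ and satisfy $\Sigma_T$ for some $T$. Suppose that, for every finitely generated free semigroup $F$ of $\mathbf V$ and every $\chi\ne0$ with $D_\chi\ne0$ and two conjugate pairs, there is a basic element $g_i$ such that $P_{g_i}$ is balanced or $\nu(g_i)D_\chi=0$. Then $\mathbf V$ is distributive.\qed
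\end{corollary}

\section{Proof of Theorems~\ref{T:undecidable} and~\ref{T:continuum}}
\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:undecidable}]
The group $E$ lies in $\mathbf W$. In the triple $(E,1,\sgn)$, every element is null and every $P_g$ is zero. So $E$ satisfies $\Sigma_T$ by Corollary~\ref{C:Sigma}. Together with (W1) and Section~\ref{SS:cr}, this proves (i). Semilattices also satisfy $\Sigma_T$, because their subgroups are trivial.

\smallskip
\textbf{Necessity in (ii).} If $T$ has a doubly periodic tiling, then $\mathbf V$ contains $M_1$ and $M_2$ by Lemma~\ref{L:models}. It is not distributive by Proposition~\ref{P:nondis}.

\smallskip
\textbf{Sufficiency in (ii).} Suppose that $T$ has no doubly periodic tiling. By~\eqref{E:mon}, we may assume that $\mathbf V$ is the semigroup variety. Let $F$ be a finitely generated free semigroup of $\mathbf V$, and let $D_\chi\ne0$. By Corollary~\ref{C:dis}, it suffices to show that every $P_g$ is balanced.

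If one is not, take a shortest unbalanced closed walk. By (A3), it is an induced cycle $c_0,a_0,\dots,c_{n-1},a_{n-1}$ with $n>m+1$. Put $q(i,j):=Q_g(a_i,c_j)$, reading the indices modulo $n$. Any $m+1$ consecutive rows of the cycle are the rows of an induced path with $2m+1$ vertices, and likewise for columns. By (A4), all $m$-windows of the doubly periodic array $\nabla q$ lie in $\mathcal A$. This contradicts Lemma~\ref{L:tiles}(i).

\smallskip
The last assertion of the theorem follows from~\cite{GK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:continuum}]
Fix a set $T$ with a doubly periodic tiling, and fix $\zeta$, $q$, $\rho$ as in Section~\ref{S:nondis}. For $j\in\mathbb N$, let $M_1^{(j)}$ and $M_2^{(j)}$ be the monoids $M_1$ and $M_2$ built with $n_1=2j\rho$ and $n_2=(2j+1)\rho$. For $I\subseteq\mathbb N$, let $\mathbf V_I$ be generated by
\[
\{M_1^{(j)}\mid j\in I\}\cup\{M_2^{(j)}\mid j\notin I\}.
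\]
This variety contains $\mathbf{SL}$ and $E$, and it satisfies $\Sigma_T$. So its group part is $\mathbf H$. If $I\ne I'$, then $\mathbf V_I\vee\mathbf V_{I'}$ contains $M_1^{(j)}$ and $M_2^{(j)}$ for some $j$. It is not distributive by Proposition~\ref{P:nondis}. The same holds for the corresponding monoid varieties. By~\eqref{E:mon}, it remains to prove that the semigroup variety $\mathbf V_I$ is distributive.

We verify the hypothesis of Corollary~\ref{C:dis}. Let $D_\chi\ne0$, let $g_1,g_2$ be the basic elements of $\chi$, and suppose that neither $P_{g_1}$ nor $P_{g_2}$ is balanced. By (A3), each $P_{g_s}$ has an induced cycle, say of length $2r_s$. Let $\Gamma$ be the condition stating that, for $s=1,2$, the variables $c_{s,0},a_{s,0},\dots,c_{s,r_s-1},a_{s,r_s-1}$ form an induced cycle of $P_{x_s}$ and
\begin{equation}
\label{E:fixed}
P_{x_s}(a_{s,0},x_{3-s}c_{s,0})=P_{x_s}(a_{s,0},c_{s,0}).
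\end{equation}
By~\eqref{E:fourier}, $\Gamma$ has a solution in $(F,e,\chi)$ with $x_1=g_1$ and $x_2=g_2$.

Consider a solution of $\Gamma$ in one of the generating monoids, with $e\in K$ and the character $\sgn$. Then $x_1,x_2\in Z$. By ($\ast$), the $s$th cycle is mapped onto a base cycle, say the one with number $\kappa(s)$. Thus $n_{\kappa(s)}=r_s$ and $\mu_{\kappa(s)}(x_s)\ne0$. By~\eqref{E:modelP} and~\eqref{E:fixed}, $\mu_{\kappa(s)}(x_{3-s})=0$. Hence $\kappa$ is a permutation of $\{1,2\}$.

The number $r_1$ determines both $j$ and $\kappa$. So at most one generating monoid admits a solution. That monoid is $M_\ell$ with $\ell=\mu_{\kappa(s)}$ for one $s$, and $\ell(x_{3-s})=0$ at all its solutions. If no generating monoid admits a solution, choose $s$ arbitrarily. In either case, all the generating monoids satisfy $\Sigma(\Gamma,x_{3-s})$, and therefore so does $F$. By Lemma~\ref{L:conditions}(ii), $\nu(g_{3-s})D_\chi=0$, as required.
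\end{proof}

\begin{thebibliography}{99}

\bibitem{Fox}
R. H. Fox, Free differential calculus. I, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem{Gratzer}
G. Gr\"atzer, \textit{Lattice Theory: Foundation}, Birkh\"auser, Basel, 2011.

\bibitem{GR}
J. A. Green and D. Rees, On semi-groups in which $x^r=x$, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 35--40.

\bibitem{GK}
Yu. Sh. Gurevich and I. O. Koryakov, Remarks on Berger's paper on the domino problem, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{Gusev1}
S. V. Gusev, Varieties of aperiodic monoids with central idempotents whose subvariety lattice is distributive, arXiv:2204.11055.

\bibitem{Gusev2}
S. V. Gusev, Varieties of aperiodic monoids with commuting idempotents whose subvariety lattice is distributive, arXiv:2308.11544.

\bibitem{Gusev3}
S. V. Gusev, Varieties of monoids with a distributive subvariety lattice, arXiv:2403.07913.

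\bibitem{GLV}
S. V. Gusev, E. W. H. Lee and B. M. Vernikov, The lattice of varieties of monoids, Japan. J. Math. \textbf{17} (2022), 117--183.

\bibitem{Hall}
M. Hall, Jr., Solution of the Burnside problem for exponent six, Illinois J. Math. \textbf{2} (1958), 764--786.

\bibitem{Howie}
J. M. Howie, \textit{Fundamentals of Semigroup Theory}, Clarendon Press, Oxford, 1995.

\bibitem{Kadourek}
J. Ka\v{d}ourek, Uncountably many varieties of completely simple semigroups with metabelian subgroups, Glasgow Math. J. \textbf{48} (2006).

\bibitem{Kozhevnikov}
P. A. Kozhevnikov, On nonfinitely based varieties of groups of large prime exponent, Comm. Algebra \textbf{40} (2012), 2628--2644.

\bibitem{OP}
S. Oates and M. B. Powell, Identical relations in finite groups, J. Algebra \textbf{1} (1964), 11--39.

\bibitem{Pastijn}
F. Pastijn, The lattice of completely regular semigroup varieties, J. Austral. Math. Soc. Ser. A \textbf{49} (1990), 24--42.

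\bibitem{Polak}
L. Pol\'ak, On varieties of completely regular semigroups. I--III, Semigroup Forum \textbf{32} (1985), 97--123; \textbf{36} (1987), 253--284; \textbf{37} (1988), 1--30.

\bibitem{Rasin}
V. V. Rasin, Varieties of orthodox Cliffordian semigroups, Izv. Vyssh. Uchebn. Zaved. Mat. (1982), no.~11, 82--85.

\bibitem{Sverdlovsk}
L. N. Shevrin (ed.), \textit{The Sverdlovsk Notebook: Unsolved Problems of Semigroup Theory}, 2nd ed., Ural State University, Sverdlovsk, 1979.

\bibitem{SVV}
L. N. Shevrin, B. M. Vernikov and M. V. Volkov, Lattices of semigroup varieties, Russian Math. (Iz. VUZ) \textbf{53} (2009), no.~3, 1--28.

\bibitem{Volkov}
M. V. Volkov, Modular elements of the lattice of semigroup varieties, Contrib. General Algebra \textbf{16} (2005), 275--288.

\bibitem{Zaslavsky}
T. Zaslavsky, Biased graphs. I. Bias, balance, and gains, J. Combin. Theory Ser. B \textbf{47} (1989), 32--52.

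\end{thebibliography}

\end{document}
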